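\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}
\let\le\leqslant
\let\ge\geqslant
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Hankel determinants and rational approximations to $\zeta(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the irrationality exponent of $\zeta(4)$ is at most $12.25$, which contains the bound
$12.51085940\dots$ of Marcovecchio and Zudilin. The proof uses one sequence of positive Hankel determinants.
It needs no hypergeometric transformations, no permutation group, and no computation beyond a few values of elementary functions.
\end{abstract}

\maketitle

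\section{Introduction}
\label{intro}

Since Ap\'ery \cite{Ap79}, upper bounds for the irrationality exponents $\mu(\zeta(s))$ have mostly come from small linear forms in $1$ and $\zeta(s)$,
with common factors of the coefficients detected by the group method of Rhin and Viola \cite{RV01}.
For $\zeta(4)$, such forms and their group were described by Zudilin \cite{Zu03}.
Marcovecchio and Zudilin \cite{MZ} rewrote the forms as double Barnes integrals and arrived at the estimate
$\mu(\zeta(4))\le12.51085940\dots$\,. Their argument involves a $12$-parameter family of integrals, a group of order $51840$,
and a step function that is maximised over $120$ cosets and tabulated on more than two hundred intervals.

Another route opened with Fauzan's proof of the irrationality of $\zeta(5)$ \cite{Fa26}.
It replaces linear forms by their Hankel determinants, a tool studied earlier in \cite{Zu17,Br26}.
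The determinants are estimated $p$-adically by sorting the poles of a rational function into residue classes,
and at the real place through logarithmic energy.
Davidson and Raja \cite{Da26,DR26} use the method for irrationality measures of other zeta values,
and Lai \cite{La26} uses it for the linear independence of $1$, $\zeta(3)$ and $\zeta(4)$.

Our aim is to give a short proof, along this second route, of the estimate
\begin{equation}
\mu(\zeta(4))\le12.25.
\label{main}
\end{equation}
More precisely, we show that $|\zeta(4)-r/q|>q^{-12.25}$ for all integers $r$ and all sufficiently large integers~$q$.

The overall scheme is Fauzan's, and the weight we integrate against is a shifted form of the one used by Pr\'evost \cite{Pr96} for $\zeta(3)$.
As in \cite{La26}, we take a rational function with double poles and remove the unwanted $\zeta(3)$ by the residue sum theorem.
Blocks of zeros of unequal lengths, comparison with a signed measure, and the passage from determinants to an irrationality exponent
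all appear in \cite{DR26}; the pairing of reflected poles appears, for simple poles, in \cite{Da26}.
What is specific to this note is the use of double poles \emph{together with} a positive weight.
Positivity settles non-vanishing, and the absence of a polynomial part keeps Bernoulli numbers out of the arithmetic.
The denominators are then described by two formulas, and the analytic constants by one explicit function.
Nothing from the papers above is assumed. The outside tools are classical: the prime number theorem, Heine's formula,
Markov's inequality, the maximum principle and the sign of the logarithmic energy.

Sections~\ref{sec:int} and~\ref{sec:det} construct the determinants and list three estimates for them.
The arithmetic estimate is proved in Sections~\ref{sec:small} and~\ref{sec:large}, and the two analytic ones in Sections~\ref{sec:pot} and~\ref{sec:asy}.
Section~\ref{sec:end} combines them into~\eqref{main}. We tell the proof as one continuous argument, with the numbered formulas serving as its statements.

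\section{An integral representation}
\label{sec:int}

For $x>0$, moving the contour to the right gives
$$
\frac1{2\pi i}\int_{-i\infty}^{i\infty}\biggl(\frac\pi{\cos\pi s}\biggr)^2\frac{\d s}{(x+s)^2}
=2\sum_{k=0}^\infty\frac1{(x+k+\frac12)^3}.
$$
Put $s=iy$, integrate by parts and combine $y$ with $-y$. The result is
$$
\phi(x^2):=\sum_{k=0}^\infty\frac1{(x+k+\frac12)^3}=\int_0^\infty\frac{w(y)\,\d y}{x^2+y^2},
\quad\text{where}\; w(y)=\frac{\pi^2y\sinh\pi y}{\cosh^3\pi y}.
$$
For $j=0,1,2,\dots$ write $t_j=(j+\frac12)^2$ and $H_j^{(r)}=\sum_{k=1}^jk^{-r}$, and with an indeterminate $X$ set
$$
\ell_j(t)=H_j^{(3)}+s_j\cdot(t-t_j), \quad\text{where}\; s_j=\frac{3(X-H_j^{(4)})}{2j+1}.
$$
The series shows that $\phi(t)=\zeta(3)-\ell_j(t)+O((t-t_j)^2)$ when $X=\zeta(4)$.

Let $F(t)$ be a rational function of degree at most $-2$ whose poles are among the $t_j$ and are at most double.
Its partial-fraction decomposition reads $F(-y^2)=-\sum_j\Res_{t=t_j}F(t)/(t+y^2)$, so its integral against $w$ is $-\sum_j\Res_{t=t_j}F(t)\phi(t)$.
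The residues of $F$ add up to zero, hence $\zeta(3)$ drops out:
\begin{equation}
\int_0^\infty F(-y^2)w(y)\,\d y=\sum_j\Res_{t=t_j}F(t)\ell_j(t)\Big|_{X=\zeta(4)}.
\label{int}
\end{equation}

\section{Polynomial approximations to \texorpdfstring{$\zeta(4)$}{zeta(4)}}
\label{sec:det}

Let $n$ be a positive integer and $h=5n$. Define
$$
m(u)=\begin{cases}
-3 &\text{if $0\le u<1$},\\
-1 &\text{if $1\le u<2$},\\
\phantom-2 &\text{if $2\le u<9$},
\end{cases}
\qquad m_j=m(j/n)\quad\text{for}\; 0\le j<9n,
$$
and
$$
R(t)=\prod_{0\le j<9n}(t-t_j)^{-m_j}, \qquad R_j(t)=(t-t_j)^{m_j}R(t).
$$
For a polynomial $f(t)$ put
$$
\Lambda_X(f)=\sum_{0\le j<9n}\Res_{t=t_j}f(t)R(t)\ell_j(t).
$$
Our approximations are the determinants
$$
\Delta(X)=\det M\in\mathbb Q[X], \quad\text{where}\; M=\bigl(\Lambda_X(t^{i+k})\bigr)_{0\le i,k<h},
$$
of degree at most $h$ in $X$. Since $R$ has degree $-2h$, formula \eqref{int} gives
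\begin{equation}
\Lambda_{\zeta(4)}(f)=\int_0^\infty f(-y^2)R(-y^2)w(y)\,\d y
\quad\text{if}\; \deg f\le2h-2.
\label{pos}
\end{equation}
Here $R(-y^2)w(y)>0$ for $y>0$, so $M$ is positive definite at $X=\zeta(4)$.
We shall use Heine's formula, valid for any linear functional:
\begin{equation}
h!\,\Delta(X)=\Lambda_X^{\otimes h}\biggl(\prod_{1\le i<k\le h}(z_i-z_k)^2\biggr),
\label{heine}
\end{equation}
where $\Lambda_X$ is applied in each of the variables $z_1,\dots,z_h$.

It is convenient to normalise $\Delta$ by the factor
$$
N=\prod_{0\le j<k<9n}(t_k-t_j)^{m_jm_k/2},
$$
whose square is rational. For a prime $p$, let $\ord_p\Delta$ be the least $p$-adic order of the coefficients of $\Delta$,
and let $\ord_p(N\Delta)=\frac12\ord_pN^2+\ord_p\Delta$. We are going to prove that, as $n\to\infty$,
\begin{gather}
\sum_p\ord_p(N\Delta)\log p\ge-180n^2+o(n^2),
\label{A}\\
\log\bigl(N\Delta(\zeta(4))\bigr)\le-C_0n^2+o(n^2),
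\label{B}\\
|\Lambda_X(f^2)-\Lambda_{\zeta(4)}(f^2)|\le|X-\zeta(4)|\,e^{C_1n+o(n)}\Lambda_{\zeta(4)}(f^2),
\label{C}
\end{gather}
with explicit constants $C_0$ and $C_1$. The last estimate is uniform in real $X$ and in real polynomials $f$ of degree less than~$h$.

\section{Arithmetic at small primes}
\label{sec:small}

For a prime $p$, let $\Z_{(p)}$ be the ring of $p$-integral rationals and $\cO=\Z_{(p)}[X]$. We write $x_+=\max\{x,0\}$.
All the arithmetic below rests on the factorisation
$$
t_j-t_k=(j-k)(j+k+1).
$$

Let $p\le6n$ and $l=\lfloor\log(18n)/\log p\rfloor$. Put
$$
v_{jk}=\ord_p(t_j-t_k)\quad\text{for}\; j\ne k, \qquad v_{jj}=l+\ord_p(2j+1).
$$
The two factors of $t_j-t_k$ have order at most $l$, and their sum is $2j+1$. Therefore $v_{jk}\le v_{jj}$.
For $r\ge1$, sort the indices $j$ with $v_{jj}\ge r$ into classes, $j$ and $k$ being in one class when $p^r\mid t_j-t_k$. Then
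\begin{equation}
Q(d):=\sum_{j,k}v_{jk}d_jd_k
=\sum_{r\ge1}\;\sum_{\text{classes $A$ mod $p^r$}}\biggl(\sum_{j\in A}d_j\biggr)^2
\label{squares}
\end{equation}
for every real vector $d$, and the classes modulo $p$ cover all the indices.

The right-hand side of \eqref{heine} is a sum, over all $j_1,\dots,j_h$, of the residues of
$$
\prod_{i<k}(z_i-z_k)^2\prod_{i=1}^hR(z_i)\ell_{j_i}(z_i)\,\d z_i
$$
at $z_i=t_{j_i}$. Fix one term, and let $e_j$ be the number of $i$ with $j_i=j$.
Substitute $z_i=t_{j_i}+p^l(2j_i+1)\varepsilon_i$. Because $v_{jk}\le v_{jj}$, the factors
$$
z_i-z_k, \qquad R(z_i), \qquad \ell_{j_i}(z_i), \qquad \d z_i/\d\varepsilon_i
$$
become Laurent series in the new variables, with all coefficients of order at least
$$
v_{j_ij_k}, \qquad -\sum_jm_jv_{j_ij}, \qquad -3l, \qquad v_{j_ij_i},
$$
respectively. So the order of the term is at least
$$
\sum_{j,k}v_{jk}e_j(e_k-m_k)-3lh=Q(e-\tfrac12m)-\tfrac14Q(m)-15nl,
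$$
where $e=(e_j)$ and $m=(m_j)$. As $\sum_jm_j^2=38n$, we have
$$
\tfrac14Q(m)=\ord_pN+\tfrac{19}2nl+\tfrac14\sum_jm_j^2\ord_p(2j+1).
$$
By \eqref{squares}, each class $A$ modulo $p$ with $\sum_{j\in A}m_j$ odd contributes at least $\frac14$ to $Q(e-\frac12m)$.
The exponent $m_j$ is odd exactly for $j<2n$, and an index $j<\min\{2n,p-2n\}$ shares its class with no other index below $2n$.
We conclude that
\begin{equation}
\ord_p(N\Delta)\ge-\tfrac{49}2nl+\tfrac14\min\{2n,(p-2n)_+\}-\ord_pE
\quad\text{for}\; p\le6n,
\label{small}
\end{equation}
where $E=h!\prod_{j<9n}(2j+1)^3$. This factor is harmless, since $\log E=O(n\log n)$.

\section{Arithmetic at large primes}
\label{sec:large}

Now let $p>6n$. The classes modulo $p$ are the nonempty sets among
$$
A=\{a,\;a',\;p+a\}\cap[0,9n), \quad\text{where}\; 0\le a\le\tfrac12(p-1) \;\text{and}\; a'=p-1-a.
$$
The middle class, with $a=a'$, is a singleton, and $\ord_p(t_j-t_k)=1$ for distinct $j,k$ in one class.
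Observe that
\begin{equation}
\sum_{j\in A}\Res_{t=t_j}F(t)R(t)\in\cO \quad\text{for all}\; F\in\cO[t].
\label{class}
\end{equation}
Indeed, write the denominator of $R$ as $D_1D_2$, with monic factors and with $D_1$ collecting the poles in~$A$.
The factors are coprime modulo $p$, so $R=G_1/D_1+G_2/D_2$ with $G_1,G_2\in\Z_{(p)}[t]$.
The sum in \eqref{class} is the coefficient of $1/t$ in the expansion of $FG_1/D_1$ at infinity.

We examine the contribution of each class to $\Lambda_X(f)$, for $f\in\cO[t]$.
By \eqref{class}, a singleton contributes an element of $\cO$; only the middle class, where $2a+1=p$,
adds to this a fixed $\cO$-multiple of $p^{-1}f(t_a)$.

Suppose next that $A$ contains $a$ and $a'\ne a$. We replace $\ell_a$ and $\ell_{a'}$ by a single polynomial.
Substituting $k\mapsto p-k$ in the harmonic sums gives, for any $0\le a\le p-1$,
\begin{align*}
H_{a'}^{(3)}&\equiv H_{p-1}^{(3)}+H_a^{(3)}+3pH_a^{(4)}\pmod{p^2},\\
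H_{a'}^{(4)}&\equiv H_{p-1}^{(4)}-H_a^{(4)}\pmod p.
\end{align*}
Here $H_{p-1}^{(4)}\equiv0\pmod p$ because $p\ge7$, and then the case $a=p-1$ shows that $H_{p-1}^{(3)}\equiv0\pmod{p^2}$.
Returning to our class, put $\delta=t_{a'}-t_a=p(p-2a-1)$ and $s=(H_{a'}^{(3)}-H_a^{(3)})/\delta$. Then $s$, $s_a$, $s_{a'}$ lie in $\cO$, and
$$
s_a+s_{a'}\equiv-\frac{6H_a^{(4)}}{2a+1}\equiv2s\pmod p.
$$
The cubic
$$
\psi(t)=H_a^{(3)}+s\cdot(t-t_a)+(t-t_a)(t-t_{a'})\biggl(\frac{s-s_a}\delta+\frac{s_a+s_{a'}-2s}{\delta^2}(t-t_a)\biggr)
$$
has the same value and slope as $\ell_a$ at $t_a$, and as $\ell_{a'}$ at $t_{a'}$. By the last congruence,
\begin{equation}
\psi\in\cO[t]+p^{-1}(t-t_a)(t-t_{a'})\,\cO[t].
\label{psi}
\end{equation}
The contribution of $A$ is $\sum_{j\in A}\Res_{t=t_j}fR\psi$, which lies in $p^{-1}\cO$ by \eqref{class}, plus the correction
\begin{equation}
\Res_{t=t_j}fR\cdot(\ell_j-\psi)=\alpha_af(t_j)+\beta_af'(t_j)
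\label{third}
\end{equation}
if the third index $j=p+a$ is present, that is, if $a<9n-p$.
Here $\beta_a$ and $\alpha_a$ are the value and the derivative of $R_j\cdot(\ell_j-\psi)$ at $t_j$.
At that point $R_j$ has order $-m_a-2$, while $R_j'/R_j$, $\ell_j-\psi$ and $(\ell_j-\psi)'$ have orders at least $-1$, $-3$ and $-4$.
Hence $\ord_p\beta_a\ge-m_a-5$ and $\ord_p\alpha_a\ge-m_a-6$. Since $m_a\ge-3$, every minor of
$$
B_a=p\begin{pmatrix}\alpha_a&\beta_a\\\beta_a&0\end{pmatrix},
$$
including the empty one, has order at least $-2m_a-8$.

Adding up the classes, we get $pM=M_0+V^{\mathsf T}BV$, where $M_0$ and $V$ have entries in $\cO$ and $B$ is block diagonal with blocks $B_a$.
By the Laplace and Cauchy--Binet expansions, $\det(pM)$ is an $\cO$-linear combination of minors of~$B$. Therefore
$$
\ord_p\Delta\ge-5n-\sum_{0\le a<9n-p}(2m_a+8).
$$
The second and third members of a class have exponent $2$, so for $p<18n$ we also have
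$$
\ord_pN=\sum_{(p-9n)_+\le a<(p-1)/2}m_a+\sum_{0\le a<9n-p}(m_a+2).
$$
As $\sum_{0\le a<(p-1)/2}m_a=p-1-8n$, the two formulas combine into
\begin{equation}
\ord_p(N\Delta)\ge-1-(13n-p)-6(9n-p)_+-\sum_{0\le a<|9n-p|}m_a,
\label{large}
\end{equation}
which we use for $6n<p\le13n$.

For $13n<p<18n$ there are no corrections \eqref{third}, and there are $\frac12(18n-p-1)$ classes with two elements.
By \eqref{class} and \eqref{psi}, the non-integral part of the contribution of such a class is $p^{-1}$ times an $\cO$-valued functional
that vanishes on multiples of $(t-t_a)(t-t_{a'})$. Counting the middle class as well, we find that $M=M_1+p^{-1}M_2$,
where $M_1,M_2$ have entries in $\cO$ and $M_2$ has rank at most $18n-p$.
Thus $\ord_p\Delta\ge p-18n$, while $\ord_pN=18n-p-1$, and so $\ord_p(N\Delta)\ge-1$.
For $p>18n$ all classes are singletons and the middle one is absent, so $\ord_p(N\Delta)\ge0$.

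It remains to sum over the primes. In \eqref{small} we have $l=1$ unless $p\le\sqrt{18n}$, and those primes contribute $O(n^{3/2}\log n)$.
By the prime number theorem, \eqref{small} and \eqref{large} show that
$\limsup\bigl(-n^{-2}\sum_p\ord_p(N\Delta)\log p\bigr)$ is at most
\begin{multline*}
\int_0^6\bigl(\tfrac{49}2-\tfrac14\min\{2,(x-2)_+\}\bigr)\d x
+\int_6^{13}\biggl(13-x+6(9-x)_++\int_0^{|x-9|}m(u)\,\d u\biggr)\d x
\\
=\bigl(147-\tfrac32\bigr)+\bigl(\tfrac{49}2+27-17\bigr)=180.
\end{multline*}
This proves \eqref{A}.

\section{An explicit potential}
\label{sec:pot}

For a real signed measure $\lambda$ of compact support in the $t$-plane, write
$$
U_\lambda(t)=\int\log|t-z|\,\d\lambda(z) \quad\text{and}\quad I(\lambda)=\int U_\lambda\,\d\lambda.
$$
The zeros and poles of $R$ are described by the image $\nu$ of $\frac12m(u)\,\d u$ under $u\mapsto u^2$. It has total mass~$5$.
We now construct a measure $\rho$ of the same mass on the negative axis, adapted to the integral~\eqref{pos}.

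Let $c$ run over $\{0,1,2,9\}$ and set
$$
\sigma_0=-1, \quad \sigma_1=2, \quad \sigma_2=3, \quad \sigma_9=-2,
$$
so that $\sum_c\sigma_c=2$ and $m(u)=-\sum_{c>u}\sigma_c$. Put $S(x)=\sqrt{x^2+b^2}$, where $b=4.72606\dots$ is chosen to satisfy
\begin{equation}
\sum_c\sigma_cS(c)=-b+2\sqrt{1+b^2}+3\sqrt{4+b^2}-2\sqrt{81+b^2}=0.
\label{b}
\end{equation}
In the quadrant $\Re x>0$, $\Im x>0$ define, with principal branches,
$$
L(x)=\sum_c\sigma_c\log\frac{S(x)+S(c)}{S(x)-S(c)}.
$$
By \eqref{b}, $L(x)=O(x^{-3})$ at infinity. The function extends continuously to the boundary, apart from logarithmic singularities at the points $x=c$, and there
\begin{equation}
\begin{aligned}
\Im L(u)&=\pi m(u) &&\text{for}\; 0<u<9,\\
\Im L(u)&=0 &&\text{for}\; u>9,\\
\Im L(iy)&=-2\pi &&\text{for}\; 0<y\le b,\\
L(iy)&=-2\pi i+2i\textstyle\sum_c\sigma_c\theta_c &&\text{for}\; y\ge b,
\end{aligned}
\label{bdry}
\end{equation}
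with $\theta_c=\arctan\bigl(\sqrt{y^2-b^2}/S(c)\bigr)$. The last sum is nonnegative:
$2\theta_1\ge\theta_0$ because $S(1)<2b$, and $\theta_2\ge\theta_9\ge0$.

Consider $L(x)/(4x)$ as a function of $t=x^2$ in the upper half-plane. It is real on the real axis outside $[-b^2,81]$,
so it continues by reflection to the complement of this segment, and it is $O(t^{-2})$ at infinity.
Cauchy's formula gives
$$
\frac{L(x)}{4x}=\int\frac{\d\tau(z)}{x^2-z},
$$
where $\tau$ is a real measure of total mass $0$ on the segment, whose density is $-1/\pi$ times the imaginary part of the boundary value.
By \eqref{bdry}, $\tau=\rho-\nu$ for a signed measure $\rho$ of mass $5$ on $[-b^2,0]$.
The densities belong to $L^{3/2}$, so $U_\rho$ and $U_\nu$ are uniformly continuous on $\mathbb C$, and $U_\tau$ is bounded.

The function that governs both analytic estimates is
$$
g(x)=2U_\tau(x^2)-2U_\tau(0)=\Re\int_0^xL(z)\,\d z.
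$$
By \eqref{bdry}, it is continuously differentiable along the imaginary half-axis, and
\begin{equation}
g(iy)=2\pi y \quad\text{for}\; 0\le y\le b, \qquad g(iy)\le2\pi y \quad\text{for}\; y\ge b.
\label{imag}
\end{equation}
On the real half-axis,
\begin{equation}
g(u)=\sum_c\sigma_c\biggl(2u\log\bigl(S(u)+S(c)\bigr)-2c\log\frac{uS(c)+cS(u)}b-(u-c)\log|u^2-c^2|\biggr),
\label{real}
\end{equation}
with $0\log0=0$. Indeed, each bracket vanishes at $u=0$ and has derivative
$$
\log\biggl|\frac{S(u)+S(c)}{S(u)-S(c)}\biggr|-\frac{2S(c)}{S(u)},
$$
and the last terms cancel in the sum by \eqref{b}. The constants in \eqref{B} and \eqref{C} are
\begin{equation}
C_0=-\frac14\sum_c\sigma_c\,c\,g(c)=\frac{9g(9)-3g(2)-g(1)}2
\quad\text{and}\quad
C_1=\max_{2\le u\le9}g(u).
\label{const}
\end{equation}

The first of them is an energy, as the usual scaling (virial) argument shows. Since $\tau$ has mass $0$, the function
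$$
J(\kappa)=\int g(\kappa\sqrt t\,)\,\d\tau(t)=2\iint\log|\kappa^2t-z|\,\d\tau(z)\,\d\tau(t)
$$
satisfies $J(\kappa)=J(1/\kappa)$ for $\kappa>0$. On the other hand,
$$
J(\kappa)=\int g(\kappa\sqrt t\,)\,\d\rho(t)+\frac1{2\kappa}\sum_c\sigma_c\int_0^{\kappa c}g(u)\,\d u.
$$
Differentiating at $\kappa=1$ with the help of \eqref{imag}, we get $0=J'(1)=\int g(\sqrt t\,)\,\d(\rho+\nu)-2C_0$. Consequently
\begin{equation}
I(\rho)-I(\nu)=\int U_\tau\,\d(\rho+\nu)=10\,U_\tau(0)+C_0.
\label{energy}
\end{equation}

\section{Asymptotics of the determinants}
\label{sec:asy}

Write $u_j=(j+\frac12)/n$. Comparing sums with integrals on intervals of monotonicity, we obtain, uniformly in $y\ge0$ and in~$j$,
\begin{equation}
\begin{aligned}
\log R(-n^2y^2)&=-20n\log n-2nU_\nu(-y^2)+O(\log n),\\
\log|R_j(t_j)|&=-20n\log n-2nU_\nu(u_j^2)+O(\log n).
\end{aligned}
\label{riemann}
\end{equation}
In particular, $\log N=-\frac14\sum_jm_j\log|R_j(t_j)|=50n^2\log n+n^2I(\nu)+o(n^2)$.

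We begin with \eqref{B}. Insert \eqref{pos} into \eqref{heine}, scale the variables by $n$ and use $w(y)\le4\pi^2ye^{-2\pi y}$.
The factors $n^{50n^2}$ from $N$, $n^{50n^2}$ from the differences and $n^{-100n^2}$ from $R$ cancel, and
\begin{equation}
N\Delta(\zeta(4))\le e^{n^2I(\nu)+o(n^2)}\int_{(0,\infty)^h}\prod_{i\ne k}|y_i^2-y_k^2|\prod_{i=1}^he^{-2nU_\nu(-y_i^2)-2\pi ny_i}\,y_i\,\d y_i.
\label{multi}
\end{equation}
Recall that $I(\lambda_1-\lambda_2)\le0$ for compactly supported positive measures of equal mass and finite energy
\cite[Lemma~I.1.8]{ST97} (the sign convention there is the opposite one).
Let $\lambda$ be the sum of the uniform probability measures on the circles of radius $1/n$ about the $h$ points $-y_i^2$.
Then $\lambda-n\rho$ has mass $0$, so $I(\lambda-n\rho)\le0$. Together with the subharmonicity of the logarithm and the uniform continuity of $U_\rho$, this gives
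$$
\sum_{i\ne k}\log|y_i^2-y_k^2|-h\log n\le I(\lambda)\le2n\sum_{i=1}^hU_\rho(-y_i^2)-n^2I(\rho)+o(n^2),
$$
uniformly in the $y_i$. The variables in \eqref{multi} now separate, and by \eqref{energy}
$$
N\Delta(\zeta(4))\le e^{-C_0n^2+o(n^2)}\biggl(\int_0^\infty e^{n(g(iy)-2\pi y)}\,y\,\d y\biggr)^h.
$$
By \eqref{imag} the last integral does not exceed its value for $n=1$, which is finite because $g$ is bounded. This proves~\eqref{B}.

For \eqref{C}, we start from the identity
\begin{equation}
\Lambda_X(f^2)-\Lambda_{\zeta(4)}(f^2)=(X-\zeta(4))\sum_{2n\le j<9n}\frac{3}{2j+1}\,f(t_j)^2R_j(t_j).
\label{pert}
\end{equation}
Let $f\ne0$ be real and of degree less than $5n$. The function $\log|f(n^2t)|-nU_\rho(t)$ is subharmonic off $[-b^2,0]$ and tends to $-\infty$ at infinity.
It therefore attains its maximum over $\mathbb C$ at some $t=-y_0^2$ with $0\le y_0\le b$.
Comparing this point with $t=u_j^2$, and using \eqref{riemann} and \eqref{imag}, we find that for $2n\le j<9n$
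$$
f(t_j)^2|R_j(t_j)|\le e^{C_1n+o(n)}\,T, \quad\text{where}\; T=f(-n^2y_0^2)^2\,R(-n^2y_0^2)\,e^{-2\pi ny_0}.
$$
Markov's inequality states that $\max|F'|\le2d^2\max|F|$ on an interval of length $1$, for any polynomial $F$ of degree at most~$d$.
Apply it to $F(y)=f(-y^2)$ on $[ny_0,ny_0+1]$. It follows that $|F|\ge\frac12|F(ny_0)|$ on a subinterval of length $(20n)^{-2}$.
On that subinterval $R(-y^2)\ge e^{-o(n)}R(-n^2y_0^2)$ by \eqref{riemann}, and $w(y)\gg\min\{1,y^2\}e^{-2\pi ny_0}$.
Hence \eqref{pos} gives $\Lambda_{\zeta(4)}(f^2)\ge e^{-o(n)}T$, and \eqref{C} follows from~\eqref{pert}.

\section{The irrationality measure for \texorpdfstring{$\zeta(4)$}{zeta(4)}}
\label{sec:end}

From \eqref{b} we have $S(1)\approx4.83070$, $S(2)\approx5.13183$ and $S(9)\approx10.16542$. Formula \eqref{real} then gives, to four decimal places,
\begin{gather*}
g(1)\approx11.6026, \qquad g(2)\approx28.1306, \qquad g(9)\approx56.1177,\\
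g(7.4)\approx60.0623, \qquad g'(7.4)\approx0.0546, \qquad g'(7.5)\approx-0.1461.
\end{gather*}
The function $g$ is concave on $(2,9)$, because there
$$
g''(u)=-\frac{2u}{S(u)}\biggl(\frac{2S(1)}{u^2-1}-\frac b{u^2}+\frac{3S(2)}{u^2-4}+\frac{2S(9)}{81-u^2}\biggr)<0.
$$
So its maximum is attained between $7.4$ and $7.5$, and is at most $g(7.4)+0.1\,g'(7.4)$. Thus the constants \eqref{const} satisfy
$$
C_0>204.531 \quad\text{and}\quad C_1<60.07.
$$

Let $P_n=\Delta\cdot\prod_pp^{-\ord_p\Delta}$. This is a polynomial with integer coefficients and of degree at most $5n$. By \eqref{A} and \eqref{B},
$$
0<P_n(\zeta(4))\le e^{-(C_0-180)n^2+o(n^2)}.
$$
Let $n$ be large and let $X$ be real with $|X-\zeta(4)|\le e^{-60.08n}$. By \eqref{C}, the quadratic form $\Lambda_X(f^2)$ lies between
$\frac12\Lambda_{\zeta(4)}(f^2)$ and $2\Lambda_{\zeta(4)}(f^2)$. Taking determinants, we get
\begin{equation}
0<P_n(X)\le2^{5n}P_n(\zeta(4))<e^{-24.53n^2}.
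\label{final}
\end{equation}
Given a fraction $r/q$ with $q$ large, choose $n=\lceil5\log q/24.53\rceil$, so that $q^{5n}\le e^{24.53n^2}$.
If \eqref{final} held for $X=r/q$, the integer $q^{5n}P_n(r/q)$ would lie strictly between $0$ and~$1$. Therefore
$$
\Bigl|\zeta(4)-\frac rq\Bigr|>e^{-60.08n}\ge e^{-60.08}\,q^{-300.4/24.53}.
$$
Since $300.4/24.53=12.246\dots$, the estimate \eqref{main} is proved.

\medskip
We close with a remark that plays no part in the proof, but gives a further reason for wanting one that is independent of~\cite{MZ}.
In the notation of the May 2019 arXiv version of that paper, its Section~7 asserts that
$\ord_p(d_{m_1}^3d_{m_2}C)\ge\min\{\Omega_1,\Omega_2\}$, and its final calculation uses this also for primes $p>\max\{m_1,m_2\}$.
In that range the inequality appears to fail. For $\boldsymbol h=(14,11;5,5,5,6,6,6)$ and $p=5$, a calculation by hand gives
$m_1=m_2=4$ and $\min\{\Omega_1,\Omega_2\}\ge2$, whereas the linear form is $540000\,\zeta(4)-84161455/144$, so that $\ord_5C=1$.
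We have not compared this with the journal version.

\begin{thebibliography}{99}

\bibitem{Ap79}
R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{Br26}
F.~Brown, \emph{Mellin transforms, transfinite diameter and rational approximations of integrals}, preprint arXiv:2604.20741 (2026).

\bibitem{Da26}
M.~Davidson, \emph{The irrationality of $\zeta(5)$ and finite windows of odd zeta values}, preprint arXiv:2612.06858 (2026).

\bibitem{DR26}
M.~Davidson and A.~Raja, \emph{Four-window Pearson determinants and the irrationality measure of $\zeta(3)$}, preprint arXiv:2612.04171 (2026).

\bibitem{Fa26}
A.~Fauzan, \emph{$\zeta(5)$ is irrational}, preprint (September 2026).

\bibitem{La26}
L.~Lai, \emph{The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$}, preprint arXiv:2610.06838 (2026).

\bibitem{MZ}
R.~Marcovecchio and W.~Zudilin, \emph{Hypergeometric rational approximations to $\zeta(4)$},
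Proc. Edinb. Math. Soc. \textbf{63} (2020), 374--397; arXiv:1905.12579.

\bibitem{Pr96}
M.~Pr\'evost, \emph{A new proof of the irrationality of $\zeta(2)$ and $\zeta(3)$ using Pad\'e approximants},
J. Comput. Appl. Math. \textbf{67} (1996), 219--235.

\bibitem{RV01}
G.~Rhin and C.~Viola, \emph{The group structure for $\zeta(3)$}, Acta Arith. \textbf{97} (2001), 269--293.

\bibitem{ST97}
E.\,B.~Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Grundlehren Math. Wiss. \textbf{316}, Springer, Berlin, 1997.

\bibitem{Zu03}
W.~Zudilin, \emph{Well-poised hypergeometric service for diophantine problems of zeta values},
J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 593--626.

\bibitem{Zu17}
W.~Zudilin, \emph{A determinantal approach to irrationality}, Constr. Approx. \textbf{45} (2017), 301--310.

\end{thebibliography}

\end{document}
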